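\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\V{{\mathbb V}}
\def\gv{{\mathfrak v}}
\def\gz{{\mathfrak z}}
\def\U{{\mathcal U}}
\def\W{{\mathcal W}}
\def\HH{{\mathcal H}}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[]{Observability and minimal control time\\
for the Schr\"odinger equation\\
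on step-two nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the minimal time of controllability of the subelliptic Schr\"odinger equation on compact quotients of a class of step-two groups. This class contains the generic groups of all dimensions, the free groups, the M\'etivier groups and their products. If the observation region meets all geodesic arcs of large diameter, then observability holds exactly when no wave packet travelling at the group velocity of a Landau level stays unobserved. If all the canonical skew-symmetric forms are degenerate, there is no waiting time. For M\'etivier groups with regular spectral projections we remove the hypothesis on geodesics; the case of H-type groups is a conjecture of Fermanian Kammerer and Letrouit. We also show that this hypothesis cannot be removed in general, even for M\'etivier groups arbitrarily close to a group of Heisenberg type. The main tools are an Egorov theorem that is uniform in the vertical frequency and a principle that allows one to discard the frequencies close to an algebraic hypersurface.
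\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This article concerns the Schr\"odinger equation of the sub-Laplacian on a compact quotient $M=\Gamma\backslash G$ of a stratified Lie group of step two. When $G$ is of Heisenberg type, Fermanian Kammerer and Letrouit~\cite{FL} showed that this equation has a positive minimal time of control, and they identified it under a geometric assumption. We ask what governs this time on the other groups of step two. There the frequencies of the underlying harmonic oscillators are no longer equal: they may cross, vanish, or have different orders of magnitude.

\subsection{Step-two nilmanifolds and the Schr\"odinger equation}
Let $\mathfrak g=\gv\oplus\gz$ be a Lie algebra in which $\gz=[\gv,\gv]\neq\{0\}$ is central. We fix scalar products on $\gv$ and $\gz$ and set $m=\dim\gv$, $p=\dim\gz$. In exponential coordinates, the associated group is $G=\gv\times\gz$ with the law
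$$(x,z)(x',z')=\bigl(x+x',z+z'+\tfrac12[x,x']\bigr).$$
For $\lambda\in\gz^*$, let $J_\lambda$ be the skew-symmetric endomorphism of $\gv$ given by $\la J_\lambda U,V\ra=\lambda([U,V])$. The group is a {\it M\'etivier group} if $J_\lambda$ is invertible for all $\lambda\neq0$, and an {\it H-type group} if $J_\lambda^2=-|\lambda|^2$.

Let $\Gamma$ be a discrete cocompact subgroup and $M=\Gamma\backslash G$. An orthonormal basis of $\gv$ gives left-invariant vector fields $X_1,\dots,X_m$ and the sub-Laplacian $\Delta_M=\sum X_l^2$. We study
\begin{equation}\label{e:schrod}
i\partial_t\psi+\tfrac12\Delta_M\psi+\V\psi=0,
\end{equation}
where the potential $\V$ is real-valued and analytic. We write $L=-\frac12\Delta_M$ and $H=L-\V$.

Let $\Omega\subset\gz^*$ be the set where the Hermitian matrix $iJ_\lambda$ has the largest possible number of distinct eigenvalues. It is a cone whose complement is a proper algebraic set. On $\Omega$, the positive eigenvalues $b_1(\lambda)>\dots>b_q(\lambda)$ are analytic and their multiplicities $d_j$ are locally constant. The {\it Landau levels} are the functions
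$$E_n(\lambda)=\sum_{j=1}^q\Bigl(n_j+\frac{d_j}2\Bigr)b_j(\lambda),\qquad n\in\N^q,\quad \N=\{0,1,\dots\}.$$

\begin{definition}
If $J_\lambda$ is invertible for some $\lambda$, and hence for all $\lambda\in\Omega$, the set $\W\subset\gz$ of {\it Landau velocities} is the closure of $\{\nabla E_n(\lambda):\ n\in\N^q,\ \lambda\in\Omega\}$. Otherwise we set $\W=\emptyset$.
\end{definition}

The function $\mathbf N(\lambda)=\frac14\Tr|J_\lambda|$, which equals $E_0$ on $\Omega$, is a norm on $\gz^*$. We denote the dual norm on $\gz$ by $\|\cdot\|_*$. Euler's identity gives $\lambda(\nabla E_n(\lambda))=E_n(\lambda)\geq\mathbf N(\lambda)$, so that
\begin{equation}\label{e:speed}
\|w\|_*\geq1\quad\text{for all }w\in\W.
\end{equation}

\subsection{Tame groups and examples}
Write $J_\lambda=I_\lambda|J_\lambda|$ for the polar decomposition. Then $I_\lambda$ is a complex structure on $(\ker J_\lambda)^\perp$. Our hypothesis on $G$ is that these complex structures are tamed by a bounded family of forms $\mu([\cdot,\cdot])$.

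\begin{definition}
The group $G$ is {\it tame} if there is $C>0$ such that, for every $\lambda\in\gz^*$, one can find $\mu\in\gz^*$ with $|\mu|\leq C$ and
\begin{equation}\label{e:tame}
\mu([V,I_\lambda V])\geq|V|^2\quad\text{for all }V\in(\ker J_\lambda)^\perp .
\end{equation}
\end{definition}

We check in Appendix~\ref{a:tame} that M\'etivier groups and free step-two groups are tame, as are products of tame groups with each other or with $\R^k$. Moreover, for each $(m,p)$, an open dense set of brackets defines tame groups. The rational brackets in this set give groups that have lattices.

\begin{example}\label{ex:W}
For an H-type group with $m=2d$, the set $\W$ is the union of the spheres of radii $n+\frac d2$. For the product $\mathbf H^1\times\mathbf H^1$ of two Heisenberg groups, $\W=(\Z+\frac12)^2$. For the free group, where $\gz=\Lambda^2\gv$, the set $\W$ is empty if $m$ is odd. If $m$ is even, it consists of the bivectors $\sum_j(n_j+\frac12)\,e_{2j-1}\wedge e_{2j}$, with $(e_l)$ any orthonormal basis.
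\end{example}

\subsection{Observability, geometric conditions}
Let $a\geq0$ be a continuous function on $M$. We say that \eqref{e:schrod} is {\it observable} by $a$ in time $T$ if there is $C>0$ such that
\begin{equation}\label{obs}
\|u\|^2_{L^2(M)}\leq C\int_0^T\|a\,e^{-itH}u\|_{L^2(M)}^2\,dt\qquad\text{for all }u\in L^2(M).
\end{equation}
The same inequality with $\mathbf 1_U$ in place of $a$ is equivalent, by duality, to exact controllability from the set $U$ in time $T$. Continuous weights allow for a statement that includes the critical time.

The geodesics of $G$ are the curves $t\mapsto g\cdot(y(t),\zeta(t))$, where $g\in G$, $(\xi,\lambda)\in\gv\times\gz^*$ and
\begin{equation}\label{e:geod}
y(t)=\int_0^te^{sJ_\lambda}\xi\,ds,\qquad\zeta(t)=\frac12\int_0^t[y(s),e^{sJ_\lambda}\xi]\,ds .
\end{equation}
Every open set contains arbitrarily long geodesic arcs, which is the reason for the negative results of~\cite{Let} on waves. We therefore measure arcs by their diameter for the sub-Riemannian distance of~$G$. Viewing $a$ as a periodic function on $G$, we consider two conditions.

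\medskip
{\bf (GCC)} There are $c,\ell>0$ such that every geodesic arc of diameter larger than $\ell$ meets $\{a\geq c\}$.

\medskip
{\bf (L$_T$)} For all $g\in M$ and $w\in\W$, there is $t\in[0,T]$ such that $a(g\Exp(tw))>0$.

\medskip
The first condition does not involve $T$. It holds, for example, whenever the zero set of $a$ lies in an embedded ball of $M$.

\subsection{Main results}

\begin{theorem}\label{t:main}
Assume that $G$ is tame and that $a$ satisfies {\bf (GCC)}. Then \eqref{obs} holds in time $T>0$ if and only if {\bf (L$_T$)} holds. The condition {\bf (L$_T$)} is necessary for every $G$ and every $a$.
\end{theorem}

For $U\subset M$, let $T_{\rm L}(U)$ be the infimum of the $T>0$ such that all the segments $g\Exp([0,T]w)$, $g\in M$, $w\in\W$, meet $U$.

\begin{corollary}\label{c:open}
Let $G$ be tame. Let $U\subset M$ be open, and assume that some compact subset of $U$ meets the projection of every geodesic arc of sufficiently large diameter. Then $T_{\rm L}(U)<\infty$, and \eqref{e:schrod} is controllable from $U$ for $T>T_{\rm L}(U)$ and not for $T<T_{\rm L}(\overline U)$. In particular:
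\begin{enumerate}
\item if no $J_\lambda$ is invertible, controllability holds in every time $T>0$;
\item if some $J_\lambda$ is invertible and $\overline U\neq M$, the minimal time is positive and finite.
\end{enumerate}
\end{corollary}

Thus a waiting time occurs precisely when $G$ has representations that are square integrable modulo $\Exp\gz$ (see~\cite{MW}). On free nilmanifolds it depends on the parity of the number of generators. In contrast with the H-type case, the lowest Landau level does not determine the time. Take a quotient of $\mathbf H^1\times\mathbf H^1$, and let $a$ be the distance to a short segment $g\Exp([0,T_0](\frac32,\frac12))$. Then \eqref{obs} holds exactly for $T>T_0$, and the obstruction comes from an excited level.

On a M\'etivier group the norm $\mathbf N$ is smooth away from $0$, so $\nabla\mathbf N$ takes all values in the dual unit sphere. Together with \eqref{e:speed}, this shows that {\bf (L$_T$)} says that $a$ does not vanish identically on any vertical segment of length $T$ for $\|\cdot\|_*$. For many of these groups no other condition is needed.

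\begin{theorem}\label{t:metivier}
Let $G$ be a M\'etivier group such that the gradients of the spectral projections of $iJ_\lambda$ are $O(|\lambda|^{-1})$ on $\Omega$. Then \eqref{obs} holds if and only if $a$ does not vanish identically on any segment $g\Exp([0,T]w)$ with $g\in M$, $w\in\gz$ and $\|w\|_*=1$.
\end{theorem}

The hypothesis on the projections holds if the multiplicities are constant on $\gz^*\setminus\{0\}$. By Rellich's theorem on one-parameter analytic Hermitian families \cite[Chapter II, \S6]{Kato}, it also holds whenever $p\leq2$. For H-type groups, Theorem~\ref{t:metivier} proves the conjecture of \cite[Section 1.4]{FL} that their Assumption~(A), which asks that all horizontal lines meet $U$, can be omitted. For $p=3$, some hypothesis is really needed.

\begin{theorem}\label{t:counter}
There are M\'etivier groups with $m=8$ and $p=3$, with brackets arbitrarily close to that of an H-type group, that have a compact quotient $M$ with the following property. For every $\delta>0$, there is an open set $U\subset M$ which meets all the segments $g\Exp([0,\delta]W)$, $g\in M$, $W\in\mathfrak g$, $|W|=1$, and from which \eqref{e:schrod} with $\V=0$ is not controllable in any time.
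\end{theorem}

Hence {\bf (GCC)} cannot be deleted from Theorem~\ref{t:main}, nor replaced by any condition on straight lines. The obstruction consists of quasimodes concentrating on a closed sinusoid. We do not treat groups that are not tame, and we do not classify all such curved obstructions.

\medskip

Theorem~\ref{t:main} is a step-two counterpart of Lebeau's theorem~\cite{Leb}, in which geometric control gives observability in every time on a Riemannian manifold. The travelling waves responsible for a waiting time were found by Bahouri, G\'erard and Xu~\cite{BGX}. Burq and Sun~\cite{BS} obtained the optimal time for the Grushin equation observed from strips. Letrouit and Sun~\cite{LS} studied related models and asked for a geometric interpretation of the minimal time in more general settings. The closest result to ours is that of~\cite{FL}.

On general step-two groups, the effect of $\ker J_\lambda$ on dispersion was brought out in~\cite{BFG}. Fermanian Kammerer, Fischer and Flynn~\cite{FFF} described pieces of quantum limits that are invariant under $\nabla E_n(\lambda)$ or under directions in $\ker J_\lambda$; see also~\cite{Let2} for products of Heisenberg manifolds. The velocities $\nabla E_n$ are therefore known. The invariance under them in~\cite{FFF} concerns frequencies $\lambda$ comparable to the energy whose direction stays inside $\Omega$. An observability inequality requires control of all the other frequencies as well, and most of our work is devoted to these.

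\subsection{Strategy of the proof}
We attach to a wave a conserved {\it rate} $\beta$, the inverse of the time it needs to travel a unit distance. The rate is comparable to the speed for nearly straight geodesics, and to the Landau index for tight spirals. For large $\beta$ we prove an Egorov theorem on times of order $1/\beta$, with $1/\beta$ as semi-classical parameter. It is uniform in $\lambda\in\gz^*$, so crossings and changes of rank play no role. Tameness makes the geodesics escape on this time scale, and {\bf (GCC)} then observes these waves.

Waves of bounded rate are analysed only when $\lambda$ is far from an algebraic hypersurface. There the Landau levels decouple. Each level is either transported with a velocity in $\W$ or dispersed along $\ker J_\lambda$.

The remaining frequencies are recovered by Proposition~\ref{p:removal}: if $a$ sees all vertical lines, adding a bounded neighbourhood of an algebraic hypersurface to the spectrum preserves observability. This is in the spirit of Haraux's lemma~\cite{Har} on adding one frequency, and of the uncertainty principles of Green, Jaye and Mitkovski~\cite{GJM} for spectra near submanifolds. Its proof adapts the differentiation argument of Bardos, Lebeau and Rauch~\cite{BLR}, with analyticity in place of compactness. It also handles the low frequencies. For Theorem~\ref{t:metivier} we use it to discard the resonant frequencies, at which a solution could follow a closed helix.

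These tools are set up in Section~\ref{s:freq}, and the sufficiency statements are proved in Section~\ref{s:suff}. Section~\ref{s:wp} constructs the wave packets that give the necessity of {\bf (L$_T$)} and Theorem~\ref{t:counter}.

\section{Frequency analysis on quotient manifolds}\label{s:freq}

\subsection{Conserved operators and their commutators}
We use standard facts from~\cite{CG}. The group $\Gamma_\gz=\Gamma\cap\gz$ is a lattice of $\gz$, the projection $\Gamma_\gv$ of $\Gamma$ is a lattice of $\gv$, and $L^2(M)$ is a direct sum of irreducible representations. The operator $D=-i\partial_z$ has its spectrum in $\Lambda=\{\lambda\in\gz^*:\lambda(\Gamma_\gz)\subset2\pi\Z\}$. A function has {\it frequency} $\lambda$ if $Df=\lambda f$. Finite sums of smooth functions with a single frequency are dense in $C(M)$.

Let $X=(X_1,\dots,X_m)$ and $\xi=-iX$. At frequency $\lambda$ we have $\xi=-i\nabla_x+\frac12J_\lambda x$. Therefore
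\begin{equation}\label{e:xi}
L=\tfrac12|\xi|^2,\qquad\bigl([\xi_l,\xi_{l'}]\bigr)_{l,l'}=iJ_D,\qquad e^{itL}\xi e^{-itL}=e^{tJ_D}\xi .
\end{equation}
Write $\la J\ra=(1+J^*J)^{1/2}$. For $\beta\geq1$, set
$$\alpha_\beta=\beta^{-1}\la J_D/\beta\ra^{-1/2}\xi,\qquad K_\beta=|\alpha_\beta|^2 .$$
Waves of rate $\beta$ are those for which $K_\beta$ is comparable to $1$.

For $\lambda\in\Omega$, let $\Pi_j(\lambda)$, $|j|\leq q$, be the spectral projections of $iJ_\lambda$ for the eigenvalues $b_j$, where $b_{-j}=-b_j$ and $b_0=0$ (possibly $\Pi_0=0$). For $1\leq j\leq q$, set
$$\mathfrak a_j=b_j(D)^{-1/2}\Pi_j(D)\xi,\qquad N_j=\mathfrak a_j^*\cdot\mathfrak a_j,\qquad\eta=\Pi_0(D)\xi .$$
By \eqref{e:xi}, $\mathfrak a_j$ is a system of $d_j$ annihilation operators. The $N_j$ have their spectrum in $\N$, they commute with each other and with the components of $\eta$, and these components commute. We have
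\begin{equation}\label{e:LK}
L=\sum_{j=1}^qb_j\Bigl(N_j+\frac{d_j}2\Bigr)+\frac{|\eta|^2}2,\qquad
K_\beta=\sum_{j=1}^q\frac{b_j(2N_j+d_j)}{\beta(\beta^2+b_j^2)^{1/2}}+\frac{|\eta|^2}{\beta^2}.
\end{equation}
The same formulas hold at $\lambda\notin\Omega$ with the eigenvalues of $iJ_\lambda$. Thus $D$, $L$ and all the $K_\beta$ have a joint eigenbasis, and
\begin{equation}\label{e:dyadic}
\tfrac14K_\beta\leq K_{2\beta}\leq\tfrac12K_\beta .
\end{equation}
We denote joint spectral subspaces by braces, as in $\{|D-\lambda|\leq r,\ K_1\leq r\}$.

For normal matrices $A,A'$ and a Lipschitz function $F$, one has
\begin{equation}\label{e:lip}
\|F(A)-F(A')\|_{HS}\leq{\rm Lip}(F)\,\|A-A'\|_{HS},
\end{equation}
as one sees by taking matrix elements between an eigenbasis of $A$ and one of $A'$. In particular,
\begin{equation}\label{e:ratio}
\la J_{\lambda'}/\beta\ra^{-1/2}\la J_\lambda/\beta\ra^{1/2}=1+O(|\lambda-\lambda'|/\beta).
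\end{equation}

\begin{lemma}\label{l:comm}
Let $f\in C^\infty(M)$.
\begin{enumerate}
\item The commutator $[f,\log(1+K_1)]$ is bounded, and $\|[f,\psi(K_\beta)]\|\leq C_{f,\psi}/\beta$ for $\psi\in C_c^\infty(\R)$.
\item Let $f$ have frequency $\nu$, and let $u,v\in\{K_1\leq r\}$ be unit vectors of frequencies $\lambda$ and $\lambda+\nu$. Assume that $[\lambda,\lambda+\nu]\subset\Omega$, and that $b_q\geq b\geq1$ and $\max_j\|\nabla\Pi_j\|\leq\eps$ on this segment. Then
\begin{align}
|([N_j,f]u,v)|&\leq C_f\bigl(\sqrt{r/b}+(\eps+b^{-1})r\bigr),\label{e:commN}\\
\|[\eta,f]u+i\Pi_0(\lambda+\nu)(Xf)u\|&\leq C_f\sqrt{r/b}.\label{e:commeta}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
If $f$ and $u$ have frequencies $\nu$ and $\lambda$, and $S$ is a matrix-valued function, then
\begin{equation}\label{e:leib}
[S(D)\xi,f]u=-iS(\lambda+\nu)(Xf)u+f\,\bigl(S(\lambda+\nu)-S(\lambda)\bigr)\xi u .
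\end{equation}
Using \eqref{e:ratio} and summing the Fourier series of $f$, we get $\|[\alpha_\beta,f]u\|\leq C_f\beta^{-1}\|(1+K_\beta)^{1/2}u\|$. Hence
$$\|(1+K_\beta)^{-1/2}[K_\beta,f](1+K_\beta)^{-1/2}\|\leq C_f/\beta.$$
The bound for $\psi(K_\beta)$ follows from the Helffer--Sj\"ostrand formula. The commutator with the logarithm is $\int_1^\infty(K_1+t)^{-1}[f,K_1](K_1+t)^{-1}dt$. It is bounded by the Cauchy--Schwarz inequality, since $\int_1^\infty\|(1+K_1)^{1/2}(K_1+t)^{-1}u\|^2dt=\|u\|^2$.

For (2), recall that $\|(\nabla\Pi_j)\Pi_l\|\leq C/|b_j-b_l|$ for $l\neq j$. We use this bound when $|b_l|>2b_j$, and the bound $\eps$ otherwise. Since $\nabla b_j$ is bounded, we find
$$\|\nabla(b_j^{-1/2}\Pi_j)\,\la J\ra^{1/2}\|\leq C(\eps+b^{-1}),\qquad\|(\nabla\Pi_0)\,\la J\ra^{1/2}\|\leq Cb^{-1/2}$$
on the segment. By \eqref{e:leib} and \eqref{e:ratio}, this gives \eqref{e:commeta} and $\|[\mathfrak a_j,f]u\|\leq C_f(b^{-1/2}+(\eps+b^{-1})\sqrt r)$. Finally,
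$$([N_j,f]u,v)=([\mathfrak a_j,f]u,\mathfrak a_jv)-(\mathfrak a_ju,[\mathfrak a_j,\bar f]v),$$
and $\|\mathfrak a_ju\|,\|\mathfrak a_jv\|\leq\sqrt r$ by \eqref{e:LK}.
\end{proof}

\subsection{Localization}
Fix $T>0$. For a subspace $\U\subset L^2(M)$ and $\tau>0$, set
$$Q(u)=\int_0^T\|ae^{-itH}u\|^2dt,\qquad\kappa(\U)=\inf_{u\in\U,\ \|u\|=1}Q(u),\qquad q_\tau(u)=\frac1\tau\int_0^\tau\|ae^{-itL}u\|^2dt .$$
Observability means $\kappa(L^2(M))>0$. For $\tau\leq T$, Duhamel's formula gives
\begin{equation}\label{e:short}
Q(u)^{1/2}\geq\tau^{1/2}\bigl(q_\tau(u)^{1/2}-\tau\|a\|_\infty\|\V\|_\infty\|u\|\bigr).
\end{equation}
A lower bound for $q_\tau$ with a constant independent of $\tau$ thus gives one for $Q$. The next lemma is a form of the IMS localization formula~\cite{CFKS}.

\begin{lemma}\label{l:ims}
Let $A=(A_1,\dots,A_n)$ be commuting self-adjoint operators on a Hilbert space $\U$. Let $\mathfrak q\geq0$ be a bounded quadratic form with $|\mathfrak q(e^{is\cdot A}u)-\mathfrak q(u)|\leq\varpi(|s|)\|u\|^2$, where $\varpi$ is bounded and $\varpi(0^+)=0$. For each $\eps>0$ there is $r=r(\eps,\varpi,n)$ with the following property. If $\mathfrak q\geq c\|\cdot\|^2$ on all the subspaces $\{|A-y|\leq r\}$, $y\in\R^n$, then $\mathfrak q\geq(c-\eps)\|\cdot\|^2$ on $\U$.
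\end{lemma}

\begin{proof}
Take $\chi$ smooth, real, supported in the unit ball and normalized in $L^2$, and let $\chi_r=r^{-n/2}\chi(\cdot/r)$. Then $\int\|\chi_r(A-y)u\|^2dy=\|u\|^2$. By Plancherel's formula,
$$\int\mathfrak q(\chi_r(A-y)u)\,dy=(2\pi)^{-n}\int|\widehat\chi_r(s)|^2\,\mathfrak q(e^{is\cdot A}u)\,ds .$$
The probability density $(2\pi)^{-n}|\widehat\chi_r|^2$ concentrates at $0$ as $r\to\infty$.
\end{proof}

The lemma applies to $Q$ with any of the operators $D$, $\log(1+K_1)$, $L$, on any subspace that they leave invariant, and with $\varpi$ independent of the subspace. Indeed, the first two commute with $L$, and conjugation by their groups is norm continuous on $C(M)$, by Lemma~\ref{l:comm} and density. For $L$, use $e^{isL}=e^{isH}+O(s)$. The lemma also applies to $q_\tau$ and $D$, uniformly in $\tau$.

\subsection{Removing thin sets of frequencies}
We say that $a$ {\it sees the direction} $W\in\mathfrak g$ if it does not vanish identically on any line $g\Exp(\R W)$.

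\begin{lemma}\label{l:lines}
Under {\bf (GCC)}, $a$ sees all non-zero directions in $\gv$ and in $\gz$.
\end{lemma}

\begin{proof}
Horizontal lines are geodesics. Let $Z\in\gz\setminus\{0\}$. In step two all length minimizers are normal \cite[Chapter 12]{ABB}, so some curve \eqref{e:geod} has $y(1)=0$ and $\zeta(1)=Z$. Then $(e^{J_\lambda}-1)\xi=J_\lambda y(1)=0$, and this geodesic is invariant under translation by $Z$. Its images by the dilations $(x,z)\mapsto(\eps x,\eps^2z)$ are unbounded geodesics within distance $O(\eps)$ of $\Exp(\R Z)$. Apply {\bf (GCC)} to their left translates and let $\eps\to0$.
\end{proof}

If $a$ sees all vertical directions, compactness gives $\ell_0,c_0>0$ such that
\begin{equation}\label{e:c0}
\frac1{\ell_0}\int_0^{\ell_0}a^2(g\Exp(sZ))\,ds\geq c_0\qquad(g\in M,\ Z\in\gz,\ |Z|=1).
\end{equation}

We state the next lemma abstractly, since it will also be used in a limiting Hilbert space.

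\begin{lemma}\label{l:slab}
Let $\mathcal D\subset\mathfrak g$ be a compact set of directions seen by $a$. For all $c,R>0$ there is $c'>0$ with the following property. Let $\HH$ be a Hilbert space with a unital $*$-representation of $C(M)$. Let $L_0$ and $A$ be commuting self-adjoint operators on $\HH$ such that, for some $W\in\mathcal D$,
$$e^{isA}fe^{-isA}=f(\,\cdot\,\Exp(sW)),\qquad f\in C(M),\ s\in\R .$$
Define $Q$ and $\kappa$ with $H=L_0-\V$. If a closed subspace $\U$ is invariant under the group $e^{isA}$ and $\kappa(\U\cap\{|A|\geq R\})\geq c$, then $\kappa(\U)\geq c'$.
\end{lemma}

\begin{proof}
Suppose that there is a sequence of such data, with $W_k\to W$, and unit vectors $u_k\in\U_k$ with $Q(u_k)\to0$. We omit the index $k$ on operators and set $u_k(t)=e^{-itH}u_k$. Let $Q_\delta$ be the form $Q$ with $a$ replaced by $a_\delta=(a-\delta)_+$. For a small fixed $\delta$, the hypothesis and the triangle inequality give
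\begin{equation}\label{e:apriori}
\|v\|\leq C\bigl(Q_\delta(v)^{1/2}+\|\mathbf 1_{|A|<R}\,v\|\bigr),\qquad v\in\U_k .
\end{equation}
Set $\nabla_s=(e^{isA}-1)/s$ and
$$M_n=\limsup_{s\to0}\ \limsup_{k\to\infty}\ \sup_{0\leq t\leq T}\|\nabla_s^nu_k(t)\| .$$
The function $v(t)=\nabla_s^nu_k(t)$ solves
$$(i\partial_t-H)v=-\sum_{j=1}^n\binom nj\V_{j,s}\,e^{ijsA}\,\nabla_s^{n-j}u_k(t),$$
where $\V_{j,s}$ is the $j$-th difference quotient of $\V$ along $W_k$. By analyticity, $\|\V_{j,s}\|_\infty\leq B_0^{j+1}j!$ for some $B_0$. When $ns$ is small, $a_\delta(\,\cdot\,\Exp(-jsW_k))\leq a$ for $0\leq j\leq n$. Hence $\int_0^T\|a_\delta v(t)\|^2dt\to0$ as $k\to\infty$. Also $\|\mathbf 1_{|A|<R}v(0)\|\leq R^n$. Applying \eqref{e:apriori} to $v(0)$ and using Duhamel's formula, we obtain
$$M_n\leq C\Bigl(R^n+\sum_{j=1}^n\frac{n!}{(n-j)!}B_0^{j+1}M_{n-j}\Bigr),$$
with $C$ independent of $n$. Since $M_0=1$, induction gives $M_n\leq B^nn!$ for $B$ large enough.

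Consider the ultraproduct of the spaces $L^2(0,T;\HH_k)$: this is the Hilbert space of bounded sequences, with the limit of the scalar products along a free ultrafilter. The functions $u_k(\cdot)$ define a vector $\mathbf u\neq0$, and the $e^{isA}$ define a unitary group $\mathcal T_s$. As $M_1<\infty$, the vector $\mathbf u$ lies in the subspace on which this group is strongly continuous. By the spectral theorem and Fatou's lemma, the bounds on $M_n$ show that $s\mapsto\mathcal T_s\mathbf u$ is real analytic on $\R$.

For every $\delta'>0$, the vector $a_{\delta'}\mathcal T_s\mathbf u$ vanishes for small $s$, and hence for all $s$. Thus $a(\,\cdot\,\Exp(sW))\mathbf u=0$ for all $s$. Since $a$ sees $W$, a finite sum of these translates of $a$ is positive on $M$. This gives $\mathbf u=0$, a contradiction.
\end{proof}

For a non-zero real polynomial $P$ on $\gz^*$, let $\Theta_\rho(P)$ be the closed $\rho$-neighbourhood of the set $\{|P|\leq\rho|\nabla P|\}$. A family of subsets of $\gz^*$ is {\it thin} if, for some $\rho$ and $d$, each member is covered by at most $d$ sets $\Theta_\rho(P)$ with $\deg P\leq d$. Thinness is preserved under finite unions and under taking neighbourhoods of a fixed radius.

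\begin{proposition}\label{p:removal}
Assume that $a$ sees all vertical directions. Given a thin family and $c>0$, there is $c'>0$ such that, for every member $\Theta$ of the family and every closed subspace $\U\subset L^2(M)$ invariant under vertical translations,
$$\kappa(\U\cap\{D\notin\Theta\})\geq c\quad\Longrightarrow\quad\kappa(\U)\geq c'.$$
\end{proposition}

\begin{proof}
By iteration it is enough to treat $\Theta=\Theta_\rho(P)$. We argue by induction on the degree. For constant $P$, the set $\Theta$ is empty. In general, let $c_1$ be the constant of Lemma~\ref{l:slab} for the unit sphere of $\gz$, the constant $c$ and $R=3\rho+2$. Let $r$ be the radius of Lemma~\ref{l:ims} for $Q$, $D$ and $\eps=c_1/2$. For a large $\rho'$, let $\Theta'$ be the union of the sets $\Theta_{\rho'}(\partial_iP)$ over the non-zero derivatives of $P$.

Let $\lambda_0\notin\Theta'$. On $B(\lambda_0,\rho')$ these derivatives do not vanish, and $|\nabla\log|\partial_iP||\leq1/\rho'$. We can therefore choose $\rho'$, depending only on $r$ and $\rho$, so that
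$$|\nabla P(\lambda)-\nabla P(\lambda_0)|\leq\frac{|\nabla P(\lambda_0)|}{1+2r+\rho}\qquad\text{for }|\lambda-\lambda_0|\leq2r+\rho .$$
It follows that $\Theta\cap B(\lambda_0,2r)$ lies in the slab $\{|A(\lambda)|\leq3\rho+1\}$, where
$$A(\lambda)=\frac{P(\lambda_0)+\nabla P(\lambda_0)\cdot(\lambda-\lambda_0)}{|\nabla P(\lambda_0)|}.$$
Lemma~\ref{l:slab}, applied to $A(D)$, gives $\kappa(\U\cap\{|D-\lambda_0|\leq2r\})\geq c_1$. By Lemma~\ref{l:ims}, we obtain $\kappa(\U\cap\{D\notin\Theta'\})\geq c_1/2$. We conclude by applying the induction hypothesis at most $p$ times.
\end{proof}

We shall use the following criterion.
\begin{equation}\label{e:criterion}
\text{\it A semi-algebraic family of sets containing no ball of a fixed radius $\rho$ is thin.}
\end{equation}
Indeed, each point of such a set is within distance $\rho$ of its boundary, and the boundary lies in the zero set of the product of the non-zero polynomials that define the set.

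Let $\Omega_\rho$ be the set of $\lambda$ such that the ball $B(\lambda,\rho)$ lies in $\Omega$ and such that $b_q\geq\rho$ and $\max_j\|\nabla\Pi_j\|\leq1/\rho$ on this ball.

\begin{lemma}\label{l:generic}
If $G$ is tame, then $\gz^*\setminus\Omega_\rho$ is thin for each $\rho$.
\end{lemma}

\begin{proof}
The complement of $\Omega$ lies in an algebraic hypersurface. The real and imaginary parts of the entries of $\Pi_j$ are bounded semi-algebraic functions. They have a uniformly bounded number of intervals of monotonicity on the segments of $\Omega$ (see~\cite{BCR}), and thus uniformly bounded variation there. So the set $\{\|\partial_i\Pi_j\|>\eps\}$ contains no ball of radius $C/\eps$, and \eqref{e:criterion} applies.

Finally, $P=\prod_{j\geq1}b_j^{2d_j}$ is a polynomial, since it is a coefficient of the characteristic polynomial of $J_\lambda$. Let $\lambda\in\Omega$, let $\mu$ be as in \eqref{e:tame}, and let $(V_l)$ be an orthonormal basis of $(\ker J_\lambda)^\perp$ with $|J_\lambda|V_l=\omega_lV_l$. With $J_\lambda^{-1}$ the inverse on this subspace,
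$$\partial_\mu\log P=\Tr(J_\lambda^{-1}J_\mu)=\sum_l\omega_l^{-1}\la J_\mu V_l,I_\lambda V_l\ra\geq b_q^{-1}.$$
Therefore $\{b_q\leq\rho\}\subset\{|P|\leq C\rho|\nabla P|\}$.
\end{proof}

\section{Proof of the sufficiency of the geometric conditions}\label{s:suff}

\subsection{Geodesics of unit rate}
Let $\gamma_{\lambda,\alpha}=(y,\zeta)$ be the geodesic \eqref{e:geod} with $\xi=\la J_\lambda\ra^{1/2}\alpha$. If $iJ_\lambda=\sum\omega_l\pi_l$ is a spectral decomposition with rank-one projections, then
\begin{equation}\label{e:FG}
y(s)=\sum_lF_s(\omega_l)\pi_l\alpha,\qquad\zeta(s)=\frac12\sum_{l,l'}G_s(\omega_l,\omega_{l'})[\pi_l\alpha,\pi_{l'}\alpha],
\end{equation}
where
$$F_s(\omega)=\la\omega\ra^{1/2}\int_0^se^{-it\omega}dt,\qquad G_s(\omega,\omega')=\la\omega\ra^{1/2}\la\omega'\ra^{1/2}\iint_{0\leq t\leq t'\leq s}e^{-i(t\omega+t'\omega')}dt\,dt' .$$

\begin{lemma}\label{l:classical}
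\begin{enumerate}
\item For $s$ in a bounded interval, the coefficients of the polynomial map $\alpha\mapsto\gamma_{\lambda,\alpha}(s)$ are bounded, Lipschitz in $\lambda$ and equicontinuous in $s$, uniformly for $\lambda\in\gz^*$.
\item If $G$ is tame and $a$ satisfies {\bf (GCC)}, there are $S,c_1>0$ such that
\begin{equation}\label{e:classical}
\frac1S\int_0^Sa^2(g\,\gamma_{\lambda,\alpha}(s))\,ds\geq c_1\qquad\bigl(g\in G,\ \lambda\in\gz^*,\ \tfrac18\leq|\alpha|^2\leq4\bigr).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Integrate first in the variable that carries the larger frequency. This shows that the double integral in $G_s$ and its first derivatives in $(\omega,\omega')$ are $O(s/\max(\la\omega\ra,\la\omega'\ra))$. Thus $G_s$ and $\nabla G_s$ are $O(s)$. Similarly, $F_s$ and $F_s'$ are $O(\sqrt s)$. Now use \eqref{e:lip} for $iJ_\lambda$ and for the commuting pair $(iJ_\lambda\otimes1,1\otimes iJ_\lambda)$, viewed as one normal matrix. Equicontinuity follows from $\gamma_{\lambda,\alpha}(s+s')=\gamma_{\lambda,\alpha}(s)\,\gamma_{\lambda,e^{sJ_\lambda}\alpha}(s')$.

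(2) By {\bf (GCC)} and equicontinuity, it suffices to find $S$ such that all the arcs $\gamma_{\lambda,\alpha}([0,S])$ have diameter larger than $\ell$. Suppose instead that $\gamma_{\lambda_k,\alpha_k}([0,k])$ has diameter at most $\ell$ for all $k$. After extraction, $\alpha_k$, the $\pi_l$, $I_{\lambda_k}$ and the forms $\mu_k$ of \eqref{e:tame} converge; we drop the index $k$ for their limits. We may also assume that all the $\omega_l$ and $\omega_l+\omega_{l'}$ converge in $[-\infty,\infty]$, and that the curves converge to a bounded curve $(y,\zeta)$ on $[0,\infty)$.

Since $F_s(0)=s$ and $y$ is bounded, we have $\pi_l\alpha=0$ whenever $\omega_l\to0$. For the other indices we use
$$G_s(\omega,\omega')=\frac i\omega\la\omega\ra^{1/2}\la\omega'\ra^{1/2}\int_0^s\bigl(e^{-it(\omega+\omega')}-e^{-it\omega'}\bigr)dt .$$
In the limit this is bounded in $s$, unless $\omega+\omega'\to0$. In that case it is $is\lim(\la\omega\ra/\omega)+O(1)$. Group the indices into classes by the relation $|\omega_l|-|\omega_{l'}|\to0$, and let $\alpha=\sum\alpha_c$ be the corresponding real orthogonal decomposition. Since $I=-i\,{\rm sgn}(iJ)$, formula \eqref{e:FG} gives
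$$\zeta(s)=\frac s2\sum_c\vartheta_c\,[\alpha_c,I\alpha_c]+O(1),\qquad\vartheta_c=\lim\frac{\la\omega_l\ra}{|\omega_l|}\geq1\quad(l\in c).$$
By \eqref{e:tame}, $\mu(\zeta(s))\geq\frac s2|\alpha|^2-O(1)$. This contradicts the boundedness of $\zeta$.
\end{proof}

\subsection{Observability of fast waves}

\begin{proposition}\label{p:fast}
If $G$ is tame and $a$ satisfies {\bf (GCC)}, there is $R_0$ such that $\kappa(\{K_1\geq R_0\})>0$.
\end{proposition}

\begin{proof}
We replace $a$ by a smooth non-negative minorant that still satisfies {\bf (GCC)}, and take $S$ and $c_1$ from Lemma~\ref{l:classical}. Let $r$ be fixed, $\beta_k\to\infty$, $\lambda_k\in\gz^*$, and let $u_k$ be unit vectors in $\{\frac18\leq K_{\beta_k}\leq4,\ |D-\lambda_k|\leq r\}$. The main point is to prove that
\begin{equation}\label{e:claim}
\liminf_{k\to\infty}q_{S/\beta_k}(u_k)\geq c_1 .
\end{equation}
We write $\beta=\beta_k$ and extract subsequences freely.

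\smallskip
{\it Step 1: lifting.} Let $\widetilde M=\Gamma_\gz\backslash G=\gv\times(\gz/\Gamma_\gz)$, and let $\chi\in C_c^\infty(\gv)$ be supported in $\{|\theta|\leq\delta\}$, with $\delta$ small. By Parseval's identity on $\Gamma_\gv$, for any family $v_\theta\in L^2(M)$,
$$\Bigl\|\int\chi(\theta)e^{i\theta\cdot x}v_\theta\,d\theta\Bigr\|^2_{L^2(\widetilde M)}=C_\Gamma\int|\chi(\theta)|^2\|v_\theta\|^2_{L^2(M)}d\theta .$$
Normalize $\chi$ so that $\widetilde u_k=\int\chi(\theta)e^{i\theta\cdot x}u_k\,d\theta$ is a unit vector. By \eqref{e:xi}, $e^{itL}xe^{-itL}=x+\mathbf y(t)$, where $\mathbf y(t)=\int_0^te^{t'J_D}\xi\,dt'=F_{\beta t}(iJ_D/\beta)\alpha_\beta$. Hence
$$e^{-i\theta\cdot x}e^{-itL}e^{i\theta\cdot x}=e^{-itL}e^{-i\theta\cdot\mathbf y(t)}e^{i\phi},$$
where $\phi$ is a real function of $D$ with $|\phi|\leq t|\theta|^2/2$. For $0\leq t\leq S/\beta$ we have $\|\mathbf y(t)u_k\|\leq C$. Therefore
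\begin{equation}\label{e:lift}
q_{S/\beta}(u_k)\geq q_{S/\beta}(\widetilde u_k)-C\delta-o(1),
\end{equation}
where the form on the right is computed on $\widetilde M$. Moreover, $e^{-i\theta\cdot x}\alpha_\beta e^{i\theta\cdot x}=\alpha_\beta+O(1/\beta)$. Duhamel's formula then gives
\begin{equation}\label{e:lawK}
(e^{isK_\beta}\widetilde u_k,\widetilde u_k)=(e^{isK_\beta}u_k,u_k)+o(1),\qquad s\in\R .
\end{equation}

\smallskip
{\it Step 2: a semi-classical measure.} On $L^2(\gv)$, consider the $2m$ operators
$$Y_k=\Bigl(x,\ \beta^{-1}\la J_{\lambda_k}/\beta\ra^{-1/2}\bigl(-i\nabla_x+\tfrac12J_{\lambda_k}x\bigr)\Bigr).$$
Their commutators are scalars of size $O(1/\beta)$, whatever $\lambda_k$ is. Let $\Op(\sigma)$ be the Weyl quantization of a symbol $\sigma(x,\alpha)$ in these operators, so that $\Op(e^{i\vartheta\cdot(x,\alpha)})=e^{i\vartheta\cdot Y_k}$. For Schwartz symbols we have $\|\Op(\sigma)\|\leq C\|\widehat\sigma\|_{L^1}$ and $\Op(\sigma)^*=\Op(\bar\sigma)$. The Weyl relations give
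\begin{equation}\label{e:product}
\Op(\sigma')\Op(\sigma)=\Op(\sigma'\sigma)+O(1/\beta)
\end{equation}
when $\sigma$ is Schwartz and $\sigma'$ is Schwartz or polynomial. By \eqref{e:ratio}, at a frequency $\lambda=\lambda_k+O(1)$, the operator $\alpha_\beta$ has symbol $\alpha+O(1/\beta)$, the error being linear in $(x,\alpha)$.

In particular $\|Y_k\widetilde u_k\|$ is bounded. So $\|(1-\Op(\sigma(\cdot/R)))\widetilde u_k\|=O(1/R)$ if $\sigma(0)=1$. The usual construction of semi-classical measures \cite[Chapter 5]{Zw} now gives a probability measure $\varrho$ on $\widetilde M\times\gv$ such that
$$\bigl(e^{i\nu(z)}\Op(\sigma)\widetilde u_k,\widetilde u_k\bigr)\longrightarrow\int e^{i\nu(z)}\sigma(x,\alpha)\,d\varrho,\qquad\nu\in\Lambda,\ \sigma\in\mathcal S .$$

We shall use the following consequence of \eqref{e:product}. Let $\Phi_k(s)$, $s\in[0,1]$, be real polynomials of degree at most two whose coefficients converge to those of a polynomial $\Phi$, uniformly in $s$. If unitary operators $U_k(s)$ solve $\partial_sU_k=i\Op(\Phi_k(s))U_k$ with $U_k(0)=1$, then
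\begin{equation}\label{e:expo}
U_k(1)\Op(\sigma)=\Op(e^{i\Phi}\sigma)+o(1).
\end{equation}
Indeed, the derivative of $U_k(s)^{-1}\Op(e^{is\Phi}\sigma)$ is $o(1)$. Applying this to the multiples of $K_\beta$ and using \eqref{e:lawK}, we find that $\varrho$ is carried by $\{\frac18\leq|\alpha|^2\leq4\}$.

\smallskip
{\it Step 3: Egorov's theorem.} By Lemma~\ref{l:classical}, we may assume that the polynomials $\gamma_{\lambda_k/\beta,\alpha}(s)$ converge to $\gamma_\alpha(s)=(y,\zeta)$ uniformly on $[0,S]$. The limit is unchanged when $\lambda_k$ is replaced by $\lambda_k+O(1)$, and it satisfies \eqref{e:classical}.

Fix $s\in[0,S]$ and set $t=s/\beta$. Let $L_\lambda$ be the quadratic operator induced by $L$ on $L^2(\gv)$ at frequency $\lambda$. At this frequency,
$$e^{itL}e^{i\theta\cdot x}e^{-itL}=e^{i\theta\cdot(x+\mathbf y(t))},\qquad e^{itL}e^{i\nu(z)}e^{-itL}=e^{i\nu(z)}\,e^{itL_{\lambda+\nu}}e^{-itL_\lambda}.$$
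The operator $U(s')=e^{itL_{\lambda'}}e^{-itL_\lambda}$, with $\lambda'=\lambda+s'\nu$, satisfies
$$\partial_{s'}U=i\Bigl(\int_0^te^{it'L_{\lambda'}}(\partial_\nu L_{\lambda'})e^{-it'L_{\lambda'}}dt'\Bigr)U .$$
The Weyl symbol of $\partial_\nu L_{\lambda'}$ is $\frac12\nu([x,\xi])$, and Egorov's theorem is exact for quadratic Hamiltonians. So the symbol of the integral is $\nu$ applied to the vertical displacement of the geodesic of parameter $\lambda'$ during the time $t$. As a polynomial in $(x,\alpha)$, it converges to $\nu(\frac12[x,y]+\zeta)$. We can thus apply \eqref{e:expo} to both operators above, on each of the boundedly many frequencies of $\widetilde u_k$. For $f=e^{i\theta\cdot x+i\nu(z)}$, this gives
$$\int_{\widetilde M}f\,|e^{-isL/\beta}\widetilde u_k|^2\longrightarrow\int f(g\,\gamma_\alpha(s))\,d\varrho(g,\alpha).$$
By L\'evy's continuity theorem, the same holds for every bounded continuous $f$. Take $f=a^2$ and integrate in $s$. Then \eqref{e:classical} gives $\lim q_{S/\beta}(\widetilde u_k)\geq c_1$. Letting $\delta\to0$ in \eqref{e:lift} proves \eqref{e:claim}.

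\smallskip
{\it Step 4: summation over the rates.} By \eqref{e:claim} and Lemma~\ref{l:ims}, for large $\beta$ we have $q_{S/\beta}\geq\frac{c_1}2\|\cdot\|^2$ on $\{\frac18\leq K_\beta\leq4\}$. This subspace is invariant under $e^{-itL}$, so $q_\tau\geq\frac{c_1}4\|\cdot\|^2$ on it whenever $\tau\geq S/\beta$.

Let $\psi\in C_c^\infty((\frac18,4),[0,1])$ be equal to $1$ on $[\frac14,1]$, and set $\psi_j=\psi(K_{2^j})$. By \eqref{e:dyadic}, $\sum_j\psi_j^2\leq6$, and $\sum_{j>j_0}\psi_j^2\geq1$ on $\{K_1>4^{j_0}\}$. For $u$ in this last subspace and $j_0$ large, depending on $\tau$, Lemma~\ref{l:comm} gives
$$\frac{c_1}4\|u\|^2\leq\sum_{j>j_0}q_\tau(\psi_ju)\leq12\,q_\tau(u)+C4^{-j_0}\|u\|^2 .$$
Thus $q_\tau(u)\geq\frac{c_1}{96}\|u\|^2$ for large $j_0$. We choose $\tau$ small first, then $j_0$, and conclude by \eqref{e:short}.
\end{proof}

\subsection{Observability of slow waves at generic frequencies}

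\begin{proposition}\label{p:slow}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\W\neq\emptyset$, $a$ sees all vertical directions, and {\bf (L$_T$)} holds;
\item[(ii)] $\W=\emptyset$, $G$ is tame, and {\bf (GCC)} holds.
\end{enumerate}
Then there is $c>0$ with the following property. For every $r$ there is $\rho$ such that
$$\kappa(\{|D-\lambda|\leq r,\ K_1\leq r\})\geq c\qquad\text{for all }\lambda\in\Omega_\rho .$$
\end{proposition}

\begin{proof}
Let $\lambda_k\in\Omega_{\rho_k}$ with $\rho_k\to\infty$. Call a bounded sequence $(u_k)$ {\it admissible} if, for some $r$, each $u_k$ lies in $\{|D-\lambda_k|\leq r,\ K_1\leq r\}$. We take all limits along a free ultrafilter. It is enough to show that $\lim Q(u_k)\geq2c\lim\|u_k\|^2$ for admissible sequences, with $c$ independent of $(\lambda_k)$ and of $r$.

Let $\HH$ be the closure of the admissible sequences in the ultrapower of $L^2(M)$. If $f$ is smooth with a single frequency and $(u_k)$ is admissible, then $\|K_1^{1/2}fu_k\|$ is bounded by \eqref{e:leib}. So $(fu_k)\in\HH$, and $C(M)$ acts on $\HH$. By \eqref{e:LK}, $N=(N_1,\dots,N_q)$ and $\eta$ are bounded on each admissible sequence. Hence $\HH=\bigoplus_n\HH_n$, where $\HH_n$ corresponds to $N=n$. The right-hand side of \eqref{e:commN} tends to zero, so each $\HH_n$ is invariant under $C(M)$.

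Since $\partial_\nu b_j=d_j^{-1}\Tr(iJ_\nu\Pi_j)$, the Hessians of the $b_j$ are $O(1/\rho_k)$ near $\lambda_k$. Set $w_n=\lim\nabla E_n(\lambda_k)$. On the admissible sequences of $\HH_n$,
$$L-E_n(\lambda_k)=(D-\lambda_k)(w_n)+\tfrac12|\eta|^2+o(1).$$
Thus $e^{-it(L-E_n(\lambda_k))}$ induces a strongly continuous group $e^{-itL_0}$ on $\HH_n$. By Dyson's expansion, $e^{-it(H-E_n(\lambda_k))}$ induces $e^{-it(L_0-\V)}$ there. The orbit of an admissible sequence under the former group is Lipschitz in $t$ uniformly in $k$, so we can pass to the limit in the time integrals. For an admissible sequence with components $\mathbf u_n\in\HH_n$, we get
$$\lim Q(u_k)=\sum_n\int_0^T\|a\,e^{-it(L_0-\V)}\mathbf u_n\|^2dt .$$
It remains to bound each term from below.

In case (i), $\eta=0$ and $w_n\in\W$. Conjugation by $e^{itL_0}$ translates functions by $\Exp(tw_n)$. Therefore $e^{-it(L_0-\V)}$ is the product of $e^{-itL_0}$ and a function of modulus one. The $n$-th term is then at least
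$$\|\mathbf u_n\|^2\inf_{g\in M,\ w\in\W}\int_0^Ta^2(g\Exp(tw))\,dt .$$
This infimum is positive, by {\bf (L$_T$)} and compactness for bounded $w$, and by \eqref{e:c0} for large $w$.

In case (ii), choose a real unit vector $W$ in the range of $\lim\Pi_0(\lambda_k)$. The operators $\la\eta,W\ra$ commute with $D$, $K_1$, $N$ and $L$. They induce a self-adjoint operator $A$ on $\HH_n$ that commutes with $L_0$. By \eqref{e:commeta}, $i[A,f]$ is the derivative of $f$ along $W$, and integration gives $e^{isA}fe^{-isA}=f(\,\cdot\,\Exp(sW))$. Since $K_1\geq|\eta|^2$, Proposition~\ref{p:fast} provides a fixed lower bound on the subspace $\{|A|\geq\sqrt{R_0}+1\}$. We conclude by Lemma~\ref{l:slab}, with $\mathcal D$ the unit sphere of $\gv$.
\end{proof}

\subsection{Proof of observability in Theorem~\ref{t:main}}
Assume that $G$ is tame and that {\bf (GCC)} and {\bf (L$_T$)} hold. By Lemma~\ref{l:lines}, Proposition~\ref{p:slow} applies. Let $c$ be the smaller of the constants of Propositions~\ref{p:fast} and~\ref{p:slow}. Let $r$ be the radius of Lemma~\ref{l:ims} for $Q$, $A=(D,\log(1+K_1))$ and $\eps=c/2$.

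Each spectral ball of radius $r$ lies either in $\{K_1\geq R_0\}$ or in $\{K_1\leq(1+R_0)e^{2r}\}$. If $\rho$ is large, we thus have $Q\geq c\|\cdot\|^2$ on every such ball that contains a frequency of $\Omega_\rho$. Hence $\kappa(\{D\in\Omega_\rho\})\geq c/2$. Lemma~\ref{l:generic} and Proposition~\ref{p:removal} give $\kappa(L^2(M))>0$. \qed

\subsection{Proof of observability in Theorem~\ref{t:metivier}}
We now assume the hypotheses of Theorem~\ref{t:metivier} and its condition on segments. Then {\bf (L$_T$)} and \eqref{e:c0} hold. All the $b_j$, $j\geq1$, are comparable to $|\lambda|$, and $K_1$ is comparable to $L/|D|$ when $|D|\geq1$. By \eqref{e:c0},
\begin{equation}\label{e:invariant}
\int a^2\,d\varrho\geq c_0\quad\text{for every probability $\varrho$ on $M$ invariant under some $\Exp(\R Z)$, $Z\in\gz\setminus\{0\}$.}
\end{equation}

We first show that resonances are thin. Enumerate the tuples $\mathbf Z=(Z_1,\dots,Z_q)\in\gz^q$ on which all the elements of $\Lambda$ take rational values. Set $\Phi_{\mathbf Z}(\lambda)=\sum_jb_j(\lambda)\lambda(Z_j)$ and
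$$\mathcal R(\mathbf Z,\rho,E)=\bigl\{\lambda\in\Omega:\ |\lambda|^2\leq\rho E,\ \ |E+\Phi_{\mathbf Z}(\lambda)|\leq\rho|\lambda|\bigr\}.$$
Suppose that $\lambda$ and $(1+s/|\lambda|)\lambda$ both lie in this set, with $s>0$ and $|\lambda|\geq4\rho^2$. Then $|\Phi_{\mathbf Z}(\lambda)|\geq3|\lambda|^2/(4\rho)$. Since $\Phi_{\mathbf Z}$ is homogeneous of degree two, we get $3s|\lambda|/(2\rho)\leq\rho(2|\lambda|+s)$, whence $s\leq2\rho^2$. So the set contains no ball of radius $10\rho^2$. By \eqref{e:criterion}, these sets form a thin family as $E$ varies.

Let $\Omega_\rho(E)$ be the set of $\lambda\in\Omega_\rho$ at distance at least $\rho$ from $\mathcal R(\mathbf Z,\rho,E)$ for the first $\lfloor\rho\rfloor$ tuples $\mathbf Z$. For fixed $\rho$, the complements of the $\Omega_\rho(E)$ form a thin family.

\begin{lemma}\label{l:nonres}
There is $c>0$ with the following property. For every $r$ there is $\rho$ such that
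$$\kappa\bigl(\{|D-\lambda|\leq r,\ |L-E|\leq\sqrt E\}\bigr)\geq c\qquad\text{for all }E>0,\ \lambda\in\Omega_\rho(E).$$
\end{lemma}

\begin{proof}
Let $\rho_k\to\infty$, $\lambda_k\in\Omega_{\rho_k}(E^k)$, and let $u_k$ be unit vectors in the corresponding subspaces $\U_k$. Then $|\lambda_k|\to\infty$ and $E^k\to\infty$. We need a lower bound for $\liminf Q(u_k)$ that depends neither on $r$ nor on the sequence. If $E^k/|\lambda_k|$ is bounded, Proposition~\ref{p:slow} gives one. After extraction we may therefore assume that $E^k/|\lambda_k|\to\infty$ and that $R_k=\sqrt{E^k}/|\lambda_k|$ has a limit in $[0,\infty]$. By \eqref{e:short}, it suffices to prove that $\liminf q_\tau(u_k)\geq c_0$ for each $\tau>0$.

\smallskip
{\it Case 1: $R_k$ is bounded.} By \eqref{e:commN} and the hypothesis on the projections,
\begin{equation}\label{e:NR}
|([N_j,f]u,v)|\leq C_f(R_k+R_k^2)\|u\|\|v\|,\qquad u,v\in\U_k,\ f\in C^\infty(M).
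\end{equation}
Thus Lemma~\ref{l:ims} applies to $q_\tau$ and $N$ on $\U_k$, uniformly in $k$. Up to an arbitrarily small loss, we may assume that $u_k\in\{|N-n_k|\leq r'\}$ for a fixed $r'$ and some $n_k\in\N^q$. Then $E_{n_k}(\lambda_k)=E^k+O(|\lambda_k|)$. Set $w_k=\nabla E_{n_k}(\lambda_k)$ and $b=(b_1,\dots,b_q)$.

The vector $u_k$ has boundedly many components, indexed by the joint eigenvalues $(n,\lambda)$ of $(N,D)$. Since $|n_k|\,\|\nabla^2b_j\|=O(R_k^2)$, the energies of two components differ by
\begin{equation}\label{e:gap}
E_{n+l}(\lambda+\nu)-E_n(\lambda)=l\cdot b(\lambda_k)+\nu(w_k)+O(1).
\end{equation}
After extraction, $l\cdot b(\lambda_k)+\nu(w_k)$ converges in $[-\infty,\infty]$ for all $(l,\nu)\in\Z^q\times\Lambda$, and the densities $\tau^{-1}\int_0^\tau|e^{-itL}u_k|^2dt$ converge to a probability $\varrho$. Suppose that $\int f\,d\varrho\neq0$ for some smooth $f$ of frequency $\nu$. The time integration then forces \eqref{e:gap} to be bounded for some $l$. If $R_k\to0$, we can take $l=0$, by \eqref{e:NR}.

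If these frequencies $\nu$ do not span $\gz^*$, then $\varrho$ is invariant in a vertical direction, and \eqref{e:invariant} concludes. If they span, choose a basis $(\nu_i)$ among them, with associated vectors $l^i$, and define $\mathbf Z$ by $\nu_i(Z_j)=l^i_j$. Then $w_k+\sum_jb_j(\lambda_k)Z_j$ is bounded. Pairing with $\lambda_k$ and using Euler's identity, we get
$$E^k+\Phi_{\mathbf Z}(\lambda_k)=O(|\lambda_k|).$$
If $R_k\to0$, then $\mathbf Z=0$, and this contradicts $E^k/|\lambda_k|\to\infty$. Otherwise $\lambda_k\in\mathcal R(\mathbf Z,\rho_k,E^k)$ for large $k$, which contradicts the choice of $\lambda_k$.

\smallskip
{\it Case 2: $R_k\to\infty$.} Set $h=(E^k)^{-1/2}$ and assume that $\lambda_k/|\lambda_k|\to\hat\lambda$. On $\U_k$ we have $h^2L\to1$ and $hD\to0$. Take an ordinary semi-classical measure of $e^{-itL}u_k$ at scale $h$, averaged over $t\in(0,\tau)$. It is a probability on $T^*M=M\times\gv\times\gz^*$, carried by $\{|\xi|^2=2,\ \lambda=0\}$. It is invariant under the Hamiltonian flow of $\frac12|\xi|^2$, which on this set is $(g,\xi)\mapsto(g\Exp(s\xi),\xi)$.

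By \eqref{e:xi}, conjugation by $e^{isL/|\lambda_k|}$ changes $\exp(ih\la\theta,\xi\ra)$ into $\exp(ih\la\theta,e^{sJ_D/|\lambda_k|}\xi\ra)$. Since $s/|\lambda_k|\to0$, the marginal law of $\xi$ is invariant under $e^{sJ_{\hat\lambda}}$. For a linear form $\varphi$, each orbit of this flow meets $\{\varphi(\xi)=0,\ \varphi(J_{\hat\lambda}\xi)\neq0\}$ only at isolated times, so this set has measure zero. Apply this to all the forms that are rational with respect to $\Gamma_\gv$. We find that, for almost every $\xi$, each rational subspace containing $\xi$ also contains $J_{\hat\lambda}\xi$.

Fix such a $\xi$. By Ratner's theorem~\cite{Rat}, an ergodic probability for $\Exp(\R\xi)$ on $M$ is the invariant measure on a closed orbit of a connected subgroup containing $\Exp(\R\xi)$. Let $\mathfrak h$ be the Lie algebra of this subgroup. The orbit has compact image in $\gv/\Gamma_\gv$, so the projection of $\mathfrak h$ to $\gv$ is rational. It therefore contains both $\xi$ and $J_{\hat\lambda}\xi$. Thus $\mathfrak h$ contains the vertical vector $[\xi,J_{\hat\lambda}\xi]$, on which $\hat\lambda$ takes the value $|J_{\hat\lambda}\xi|^2>0$. We conclude by disintegration, ergodic decomposition and \eqref{e:invariant}.
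\end{proof}

Lemmas~\ref{l:nonres} and~\ref{l:ims} give $\rho$ such that $\kappa(\{D\in\Omega_\rho(E),\ |L-E|\leq\sqrt E\})\geq c/2$ for all $E$. By Proposition~\ref{p:removal}, $\kappa(\{|L-E|\leq\sqrt E\})\geq c'$, with $c'$ independent of $E$. Lemma~\ref{l:ims}, applied to $L$, then gives $\kappa(\{L\geq E_*\})\geq c'/2$ for some $E_*$. Since $L\geq\mathbf N(D)$, this subspace contains all the frequencies outside a ball. A ball is thin, and one more use of Proposition~\ref{p:removal} proves \eqref{obs}. \qed

\section{Wave packets and the necessity of the geometric conditions}\label{s:wp}

\subsection{Wave packets}
The functions below are a variant of the non-commutative wave packets of~\cite{FL}. Let $\hat\lambda$ be a unit vector with $J_{\hat\lambda}$ invertible, and write $m=2d$. On a conic neighbourhood of $\hat\lambda$, choose an orthonormal basis $e_1(\lambda),\dots,e_d(\lambda)$ of the positive spectral subspace of $iJ_\lambda$, smooth and homogeneous of degree zero. By \eqref{e:xi}, the operators
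$$\mathfrak c_j=e_j^*\,|J_\lambda|^{-1/2}\bigl(-i\nabla_x+\tfrac12J_\lambda x\bigr)$$
satisfy the canonical commutation relations. They annihilate the normalized Gaussian $\varphi_\lambda$ proportional to $\exp(-\frac14\la|J_\lambda|x,x\ra)$. Let $\mathcal F$ be the space of polynomials in $d$ variables, with the Fock norm. The map $\Psi_\lambda F=F(\mathfrak c^*)\varphi_\lambda$ is an isometry from $\mathcal F$ into $L^2(\gv)$, and
$$L_\lambda\Psi_\lambda=\Psi_\lambda\,\mathbf h(\lambda),\qquad\mathbf h(\lambda)=\sum_{j,l}B_{jl}(\lambda)\,\mathfrak c_j^*\mathfrak c_l+\tfrac12\Tr B(\lambda),\qquad B_{jl}=e_j^*|J_\lambda|e_l .$$
In $\mathbf h(\lambda)$, the symbols $\mathfrak c_j^*$ and $\mathfrak c_j$ denote multiplication and differentiation on $\mathcal F$.

Let $\lambda_k\in\Lambda$ satisfy $|\lambda_k|\to\infty$ and $\lambda_k/|\lambda_k|\to\hat\lambda$. Let $g_0\in G$, and let $F(z)=\sum_\mu F_\mu e^{i\mu(z)}$ be a trigonometric polynomial on $\gz/\Gamma_\gz$ with values in $\mathcal F$. Set
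$$U_k(x,z)=\sum_\mu e^{i(\lambda_k+\mu)(z)}\,\Psi_{\lambda_k+\mu}F_\mu(x),\qquad u_k[F](g)=\sum_{h\in\Gamma/\Gamma_\gz}U_k(g_0^{-1}hg).$$
After the rescaling $x\mapsto|\lambda_k|^{-1/2}x$, the function $\Psi_{\lambda_k+\mu}F_\mu$ becomes $\Psi_{(\lambda_k+\mu)/|\lambda_k|}F_\mu$, which tends to $\Psi_{\hat\lambda}F_\mu$ in the Schwartz space. In particular, distinct translates in the last sum are asymptotically orthogonal. We deduce that
\begin{equation}\label{e:wp}
L\,u_k[F]=u_k[\mathbf h(\lambda_k+D)F],\qquad\int_Mf\,|u_k[F]|^2\longrightarrow\int_{\gz/\Gamma_\gz}f(g_0\Exp z)\,\|F(z)\|^2dz
\end{equation}
for all $f\in C(M)$.

\subsection{End of the proofs of Theorems~\ref{t:main} and~\ref{t:metivier}}
It remains to prove that {\bf (L$_T$)} is necessary, and we may assume $\W\neq\emptyset$. Let $\hat\lambda\in\Omega$, $n\in\N^q$ and $w=\nabla E_n(\hat\lambda)$. Choose the $e_j$ to be eigenvectors. Then some normalized monomial $F^0$ satisfies $\mathbf h(\lambda)F^0=E_n(\lambda)F^0$ near $\hat\lambda$. We have $E_n(\lambda_k+\mu)=E_n(\lambda_k)+\mu(w)+o(1)$. So, for a scalar trigonometric polynomial $\chi$,
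$$e^{-itL}u_k[\chi F^0]=e^{-itE_n(\lambda_k)}u_k[\chi(\cdot-tw)F^0]+o(1)$$
uniformly on $[0,T]$. Let $k\to\infty$, and then let $|\chi|^2$ tend to the Dirac mass at $0$. By \eqref{e:wp}, this free solution concentrates at $g_0\Exp(tw)$. The potential then acts on it as the scalar $\V(g_0\Exp(tw))$, up to $o(1)$ in $L^2((0,T)\times M)$. By Duhamel's formula, it only changes the solution by a phase and an error $o(1)$. Therefore
$$\kappa(L^2(M))\leq\int_0^Ta^2(g_0\Exp(tw))\,dt .$$
By continuity this holds for all $w\in\W$, which proves the necessity of {\bf (L$_T$)}. \qed

\begin{proof}[Proof of Corollary~\ref{c:open}]
We may assume $U\neq M$. The function $a={\rm dist}(\cdot,M\setminus U)$ satisfies {\bf (GCC)} and is bounded by a multiple of $\mathbf 1_U$. The time $T_{\rm L}(U)$ is finite by \eqref{e:speed} and \eqref{e:c0}, and {\bf (L$_T$)} holds for $T>T_{\rm L}(U)$. If $T<T_{\rm L}(\overline U)$, some segment $g\Exp([0,T]w)$ misses $\overline U$. We then apply the necessity statement to a continuous $a\geq\mathbf 1_U$ that vanishes on this segment.
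\end{proof}

\subsection{Proof of Theorem~\ref{t:counter}}
Let $I_0,I_1,I_2$ be the anticommuting complex structures on $\R^4$ given by left multiplication by the three imaginary quaternion units. Let $\sigma_1,\sigma_2,\sigma_3$ be the Pauli matrices; $\sigma_1$ and $\sigma_3$ are real and symmetric. Take $\eps$ such that $1/\eps\geq2$ is an integer. On $\gv=\R^4\otimes\R^2$, with $\gz=\R^3$, define the bracket by
$$J_\lambda=I_0\otimes(\lambda^0+\eps\lambda^1\sigma_1)+\lambda^1I_1\otimes1+\lambda^2I_2\otimes(1+\eps\sigma_3),\qquad\lambda=(\lambda^0,\lambda^1,\lambda^2).$$
For $\eps=0$ this is an H-type bracket. The perturbation has norm at most $\sqrt2\eps|\lambda|<|\lambda|$, so $G$ is a M\'etivier group. We take $\Gamma=(\sqrt{4\pi/\eps}\,\Z)^8\times(2\pi\Z)^3$, so that $\Lambda=\Z^3$. Consider the closed curve
$$\mathcal C=\{(0;\phi,\eps\sin\phi,0):\ \phi\in\R/2\pi\Z\}\subset M .$$
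It contains no segment $g\Exp([0,\delta]W)$ with $|W|=1$. By compactness, some closed neighbourhood of $\mathcal C$ contains none either. Let $U$ be its complement. We shall construct unit vectors $v_k$ and real numbers $E^k$ such that
\begin{equation}\label{e:quasi}
\|(L-E^k)v_k\|\to0,\qquad\|v_k\|_{L^2(U)}\to0 .
\end{equation}
By Duhamel's formula, this rules out observability from $U$ in every time.

\smallskip
{\it Step 1: a limiting spin system.} Fix an even integer $n$ and set $\vartheta=(n+2)/(4\eps)$. Let $\lambda_k=(l_k,0,k)$, with $l_k=\lfloor k^2/(2\vartheta)\rfloor$, so that $\hat\lambda=(1,0,0)$. For any matrices $A_i$,
$$-\Bigl(\sum_iI_i\otimes A_i\Bigr)^2=1\otimes\sum_iA_i^2-\sum_{i<j}I_iI_j\otimes[A_i,A_j].$$
For fixed $\mu=(\mu_0,\mu_1,\mu_2)$, this gives $-J^2_{\lambda_k+\mu}=l_k^2+2l_k(1\otimes B_\mu)+O(k)$, where
$$B_\mu=\mu_0+\eps\mu_1\sigma_1+\vartheta(1+\eps^2+2\eps\sigma_3).$$
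Hence $|J_{\lambda_k+\mu}|-l_k\to1\otimes B_\mu$. The positive spectral subspace of $iJ_{\hat\lambda}$ is $\C^2\otimes\C^2$. In a suitable frame, $B(\lambda_k+\mu)-l_k$ therefore tends to $B_\mu\oplus B_\mu$.

Let $\mathcal F_n\subset\mathcal F$ be the space of homogeneous polynomials of degree $n$ in the first two variables. The operators $S_i=\frac12\sum_{j,l\leq2}(\sigma_i)_{jl}\mathfrak c_j^*\mathfrak c_l$ act on it as the spin operators of spin $n/2$. Set $E^k=(n+2)(l_k+\vartheta(1+\eps^2))$. On $\mathcal F_n$, we then have
$$\mathbf h(\lambda_k+\mu)-E^k\longrightarrow\mathbf h_n(\mu):=(n+2)(\mu_0+S_3)+2\eps\mu_1S_1 .$$

\smallskip
{\it Step 2: quasimodes.} Let $(f_l)_{|l|\leq n/2}$ be the standard orthonormal basis of $\mathcal F_n$, with $S_3f_l=lf_l$. Set $\theta_\mu=\arctan(2\eps\mu_1/(n+2))$. Since $e^{-i\theta S_2}S_3e^{i\theta S_2}=S_3\cos\theta+S_1\sin\theta$, the vector $e^{-i\theta_\mu S_2}f_{-\mu_0}$ is an eigenvector of $\mathbf h_n(\mu)$ with eigenvalue
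$$\mu_0\Bigl(n+2-\sqrt{(n+2)^2+4\eps^2\mu_1^2}\Bigr)=O(1/n).$$
Let $\chi=\sum\chi_\mu e^{i\mu(z)}$ be a trigonometric polynomial normalized in $L^2$. For large $n$, set
$$F_n(z)=\sum_\mu\chi_\mu\,e^{i\mu(z)}\,e^{-i\theta_\mu S_2}f_{-\mu_0}.$$
Then $\|F_n\|=1$ and $\|\mathbf h_n(D)F_n\|=O(1/n)$.

Identify $f_l$ with $e^{il\phi}\in L^2(\R/2\pi\Z,d\phi/2\pi)$. The formulas
$$(S_1\pm iS_2)f_l=\sqrt{\tfrac n2(\tfrac n2+1)-l(l\pm1)}\;f_{l\pm1}$$
show that the contractions $2S_2/n$, extended by zero, converge strongly to multiplication by $\sin\phi$. Since $n\theta_\mu/2\to\eps\mu_1$, the vector $F_n(z)$ tends to the function $\phi\mapsto\chi(z_0-\phi,z_1-\eps\sin\phi,z_2)$. Thus, uniformly in $z$,
$$\|F_n(z)\|^2\longrightarrow\frac1{2\pi}\int_0^{2\pi}|\chi(z_0-\phi,\,z_1-\eps\sin\phi,\,z_2)|^2d\phi .$$
Now consider $u_k[F_n]$ with $g_0$ the identity. Let $k\to\infty$, then $n\to\infty$, and finally let $|\chi|^2$ tend to the Dirac mass at $0$. By \eqref{e:wp}, a normalized diagonal sequence satisfies $\|(L-E^k)v_k\|\to0$, and its densities converge to the measure $d\phi/2\pi$ on $\mathcal C$. This proves \eqref{e:quasi}. \qed

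\appendix

\section{Tameness of generic groups}\label{a:tame}

A product of tame groups is tame: take for $\mu$ the sum of the forms given by the factors. An abelian factor lies in every $\ker J_\lambda$ and does not affect \eqref{e:tame}. The other examples of the introduction come from the next statement.

\begin{proposition}
Assume that, for every $\lambda\neq0$, each skew-symmetric form on $\ker J_\lambda$ is the restriction of some $\mu([\cdot,\cdot])$. Then $G$ is tame. This assumption holds for M\'etivier groups, for free groups, and for an open dense set of brackets with given $m$ and $p$.
\end{proposition}

\begin{proof}
By homogeneity and compactness, it suffices to find a single $\mu$ that works along a subsequence of any convergent sequence of unit vectors $\lambda_k\to\lambda$. We may assume that $I_{\lambda_k}\to I$. Then $I$ preserves $\ker J_\lambda$, agrees with $I_\lambda$ on its orthogonal complement, and is isometric on the limit of the spaces $(\ker J_{\lambda_k})^\perp$. Choose $\mu'$ whose form restricts to $2\la I\cdot,\cdot\ra$ on $\ker J_\lambda$. Decompose a vector $V$ of that limit space as $V_0+V_1$, with $V_0\in\ker J_\lambda$ and $V_1\perp\ker J_\lambda$. For some $c,C>0$,
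$$(\mu'+R\lambda)([V,IV])\geq2|V_0|^2-C|V_1||V|+cR|V_1|^2 .$$
This is at least $\frac32|V|^2$ for large $R$. By continuity, $\mu=\mu'+R\lambda$ satisfies \eqref{e:tame} at $\lambda_k$ for large $k$.

The assumption is empty for M\'etivier groups and obvious for free groups. In general, it says that the bracket is injective on $\Lambda^2\ker J_\lambda$ for $|\lambda|=1$. Its failure is a closed condition, by compactness of the sets of unit vectors and unit bivectors. Finally, the normal space at a skew-symmetric matrix $A$ to the manifold of those of the same rank is $\Lambda^2\ker A$. So the assumption means that $\lambda\mapsto J_\lambda$ is transverse to all these manifolds on $\gz^*\setminus\{0\}$. The evaluation map $(J,\lambda)\mapsto J_\lambda$ is a submersion for $\lambda\neq0$, and density follows from the parametric transversality theorem.
\end{proof}

\end{document}
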